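# Rectification and Loss of Signal Transmission in Unidirectionally Coupled Plasma Oscillator Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinite one-way chain of plasma oscillators whose first element is driven periodically. Simulations of 100 elements have shown five transmission patterns, with undamped transmission at the largest couplings examined. We prove that this last regime does not continue indefinitely. For every damping and a generic input waveform, sufficiently strong coupling converts the signal into a static displacement and removes all its harmonics. For strongly damped networks we determine the outcome at all driving amplitudes and frequencies, apart from at most one value of the asymmetry at weak coupling. A symmetric network transmits exactly when the coupling exceeds an explicit threshold. Any asymmetry $\alpha\neq0$ destroys this transmission, after a number of oscillators of order $\log(1/|\alpha|)$. No harmonic truncation or numerical computation is used.

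## I. Introduction

Driven plasma oscillations are often modeled by an anharmonic oscillator with amplitude-dependent damping and an asymmetric potential [1]. When such elements are coupled in one direction, each amplifies and distorts the output of its predecessor. A basic question is whether a periodic signal can then travel arbitrarily far.

Yao and Zhan [2] found that one-way coupling improves signal transmission through bistable units. Rajamani and Rajasekar [3] used a single-harmonic approximation to obtain a coupling threshold and a saturation amplitude for symmetric Duffing chains. The closest work is that of Abirami, Prado-Reynoso and Sanjuán [4], who simulated 100 plasma oscillators. For damping $d=0.5$ they identified five patterns as the coupling $\epsilon$ increases. The last is undamped and extends to the end of their range, $\epsilon=4$. For $d>0.8$ they observed no undamped transmission. Their harmonic balance equations do not contain the asymmetry $\alpha$ and predict saturation at large coupling.

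Related effects are known in first-order networks. Norrell, Samuelsson and Socolar [5] argued that pulses cannot propagate stably along chains of single-input switching elements. Horikawa and Kitajima [6] described the long transients that such pulses produce in neural rings. Massas and Margaliot [7] derived an exact formula for the mean shift generated in a finite nonlinear cascade. For a piecewise affine chain of phase oscillators, Fernandez and Mintchev [8] proved that forcing generates travelling waves. To our knowledge, no rigorous description of the far end of the plasma chain is available.

Does transmission survive as the coupling grows? Why does damping suppress it, and what does the asymmetry do? We obtain the following answers.

* There is a further regime, *rectification*, at strong coupling and for every $d>0$ (Theorems 3 and 4). It occurs for the oscillator parameters of Ref. [4] under a weak drive of any frequency $\omega\ge2/3$.
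* For those parameters with $d\ge8/3$ and $\omega\ge3/8$, no coupling and no driving amplitude gives undamped transmission (Theorem 1).
* Under strong damping, the symmetric network has an exact threshold that is independent of the driving amplitude (Theorem 2). Above it, a small asymmetry limits the range of the signal to order $\log(1/|\alpha|)$ oscillators (Theorem 5).

Several tools are adapted from earlier work. Order preservation in overdamped second-order equations appears in Ref. [9]. Lemma 2 is a version of the sliding argument for monotone systems with a connected symmetry group [10,11]. Section IV B uses a Zames–Falb type inequality [12] and the counting of sign changes [13].

Section II describes the model, and Section III reduces it to a map on waveforms. Sections IV and V treat strong damping and strong coupling. Section VI quantifies the role of the asymmetry, and Section VII concludes.

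## II. Model: a semi-infinite unidirectional network

Each oscillator obeys
$$\ddot x+d(1+x^2)\dot x+g(x)=p(t),\qquad g(x)=\omega_0^2x+\alpha x^2+\beta x^3. \tag{1}$$
The forcing is $p_1=f\cos\omega t$ for the first oscillator and $p_n=\epsilon x_{n-1}$ for $n\ge2$. All parameters except $\alpha$ are positive. We assume $\alpha^2<3\beta\omega_0^2$, so that $g'>0$. This includes the choice $\omega_0=\alpha=\beta=1$ of Ref. [4]. Put
$$T=2\pi/\omega,\qquad D(\nu)=\omega_0^2-\nu^2+id\nu,\qquad \kappa=3\beta/d .$$

Let $\mathcal C$ be the space of continuous $T$-periodic functions with the maximum norm. We write $\langle u\rangle$ for the mean, $\partial$ for $d/dt$, and $u<v$ for strict inequality at every time. Define
$$u^*(t)=-u(t+T/2),$$
and call $u$ *antiperiodic* if $u^*=u$. This reflection preserves the drive and replaces $\alpha$ by $-\alpha$. We may therefore take $\alpha\ge0$.

Constant signals propagate by the increasing *static map* $s\mapsto g^{-1}(\epsilon s)$. Its fixed points are $0$ and, when $\epsilon\ge\epsilon_1:=\omega_0^2-\alpha^2/(4\beta)$,
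$$x_\pm=\frac{-\alpha\pm\sqrt{\alpha^2+4\beta(\epsilon-\omega_0^2)}}{2\beta}.$$
Its orbits are bounded and monotone, and the sign of $\epsilon s-g(s)$ gives their limits:

* **(S1)** If $\epsilon<\epsilon_1$, every orbit tends to $0$.
* **(S2)** If $\epsilon_1\le\epsilon<\omega_0^2$, then $x_-\le x_+<0$. Orbits above $x_+$ tend to $0$, and orbits below $x_+$ tend to $x_-$.
* **(S3)** If $\epsilon>\omega_0^2$, negative orbits tend to $x_-$ and positive orbits to $x_+$, geometrically fast. The statement about negative orbits also holds for $\epsilon=\omega_0^2$ when $\alpha>0$.

For any $k>0$, Eq. (1) is equivalent to
$$\dot x=y-G_k(x),\qquad \dot y=-ky+h_k(x)+p(t), \tag{2}$$
where $G_k(x)=d(x+x^3/3)-kx$ and $h_k=kG_k-g$. We call the network *strongly damped* if, for some $k>0$,
$$h_k'(x)=(kd-3\beta)x^2-2\alpha x+kd-k^2-\omega_0^2\ge0\quad\text{for all }x. \tag{3}$$
This holds for all large $d$ and persists when $|\alpha|$ is reduced. For $\omega_0=\alpha=\beta=1$ it holds whenever $d\ge8/3$. Indeed, $k=14/(3d)$ gives $kd-3=5/3$ and $kd-k^2-1\ge29/48$, and the product of these bounds exceeds $1$.

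## III. Analysis of the periodic response

### A. Isolated driven oscillator

**Lemma 1.** *Assume (3). For each $p\in\mathcal C$, Eq. (1) has a unique $T$-periodic solution $R_\alpha p$. It attracts every solution whose forcing is $p+o(1)$ as $t\to\infty$. The map $R_\alpha$ is smooth in $(p,\alpha)$, commutes with time shifts, and sends bounded sets to sets bounded in $C^2$. It is strongly increasing:*
$$p\le q,\ p\not\equiv q\ \Longrightarrow\ R_\alpha p<R_\alpha q .$$
*Its derivative with respect to $p$ is strongly increasing as well.*

*Proof.* The difference $(\xi,\eta)$ of two solutions of (2), with forcings $q$ and $p$, satisfies
$$\dot\xi=\eta-a(t)\xi,\qquad \dot\eta=-k\eta+b(t)\xi+q-p. \tag{4}$$
Here $a$ and $b\ge0$ are the averages of $G_k'$ and $h_k'$ over the segment joining the two displacements. Choose $\sigma\in(0,k)$ with $g'(x)\ge\sigma d(1+x^2)$ for all $x$. Since $kG_k'-h_k'=g'$, we have $(k-\sigma)a-b\ge\sigma k$. Hence $N=(k-\sigma)|\xi|+|\eta|$ obeys
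$$\dot N\le-\sigma N+|q-p|$$
almost everywhere. Comparison with the zero solution gives the bounds. The period map is a contraction, which gives existence, uniqueness and attraction. The same estimate applies to the linearized equation, so the implicit function theorem gives smoothness.

Now let $q\ge p$, $q\not\equiv p$, and form (4) from the two periodic responses. Since $b\ge0$, the solution of (4) starting at zero stays nonnegative. It converges to the periodic solution, which is therefore nonnegative too. Then $\eta=(\partial+k)^{-1}(b\xi+q-p)>0$. A zero of $\xi\ge0$ would have $\dot\xi=\eta>0$, which is impossible. The same argument applies to the derivative. ∎

If $\alpha<\alpha'$ both satisfy (3), then $x=R_{\alpha'}p$ solves the equation with parameter $\alpha$ and forcing $p-(\alpha'-\alpha)x^2$. Therefore
$$R_{\alpha'}p<R_\alpha p\qquad\text{unless }p\equiv0. \tag{5}$$

### B. Network of oscillators

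Under (3), Lemma 1 shows by induction that $x_n(t)-X_n(t)\to0$ for all initial conditions, where
$$X_{n+1}=\Phi_\alpha X_n,\qquad \Phi_\alpha u:=R_\alpha(\epsilon u),\qquad X_0=(f/\epsilon)\cos\omega t .$$
On constants, $\Phi_\alpha$ is the static map. Comparison with constants shows that its orbits are bounded, so $(X_n)$ is relatively compact in $C^1$.

We say that the network *transmits* if $\max X_n-\min X_n$ does not tend to zero. Otherwise all harmonics vanish far from the source.

The next lemma will also be used without condition (3).

**Lemma 2.** *Let $\Theta:\mathcal C\to\mathcal C$ be continuous, strongly increasing and commute with time shifts. Let $(U_n)$ and $(V_n)$ be relatively compact sequences with*
$$U_1<V_1,\qquad U_{n+1}\le\Theta U_n,\qquad V_{n+1}\ge\Theta V_n .$$
*Then either (i) $\max U_n<\min V_n$ for all large $n$, or (ii) every limit point of $(U_n,V_n)$ is a pair of equal constants.*

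*Proof.* The sets $I_n=\{s:U_n(\cdot+s)<V_n\}$ are open and $T$-periodic, increase with $n$, and contain $0$. Let $I$ be their union. Suppose that (ii) fails, and let $(U,V)=\lim(U_{n_j},V_{n_j})$ be a limit point that is not a pair of equal constants. Then $U(\cdot+s)\le V$ for every $s\in\overline I$.

If $U(\cdot+s)\equiv V$ for one such $s$, then $\langle U\rangle=\langle V\rangle$, so the identity holds for every $s\in I$. As $I$ is open, $U$ and $V$ would be equal constants, contrary to their choice.

Thus $\Theta U(\cdot+s)<\Theta V$ for each $s\in\overline I$, and by continuity $s\in I_{n_j+1}$ for large $j$. So $I$ is both open and closed, and $I=\mathbb R$. By compactness of a period, $I_n=\mathbb R$ for large $n$. This is (i). ∎

Two remarks will be used repeatedly.

**(R1)** If $\Theta$ is odd and $U_1<U_1^*$, we may take $V_n=U_n^*$. Then (i) says that $U_n<0$ for large $n$, and (ii) says that $U_n\to0$.

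**(R2)** Suppose $\langle\Gamma(\Theta u)\rangle=\lambda\langle u\rangle$ for all $u$, where $\Gamma$ is a smooth function with $0\le\Gamma'(0)<\lambda$. Then two orbits $U_n<V_n$ of $\Theta$ cannot both tend to zero, because the positive gap $\langle V_n-U_n\rangle$ would eventually increase. Averaging (1) shows that this applies to $\Phi_0$ when $\epsilon>\omega_0^2$.

## IV. Signal transmission in a strongly damped network

### A. Asymmetric potential

**Theorem 1.** *Assume (3) and $\alpha>0$. The following hold for all $f$ and $\omega$.*

*(a) If $\epsilon\ge\omega_0^2$, then $X_n\to x_-$ uniformly and geometrically fast.*

*(b) If $\epsilon<\epsilon_1$, then $X_n\to0$ uniformly.*

*(c) If $\epsilon<d\omega$, the network does not transmit.*

*(d) If $\epsilon<\omega_0^2$ and the other parameters are fixed, at most one admissible value of $\alpha>0$ transmits.*

*In particular, if $d\omega\ge\omega_0^2$, the network transmits for no $\epsilon$ and no $f$.*

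*Proof.* (a) By uniqueness, $R_0p_1$ is antiperiodic. By (5),
$$X_1<R_0p_1<X_1^*,\qquad X_{n+1}\le\Phi_0X_n .$$
Apply (R1) with $\Theta=\Phi_0$. Either $X_n<0$ for large $n$, or $X_n\to0$.

In both cases $X_n<X_n^*$, so $m_n=\langle X_n\rangle<0$. Averaging (1) gives
$$\omega_0^2m_n+\langle X_n^2(\alpha+\beta X_n)\rangle=\epsilon m_{n-1}\le\omega_0^2m_{n-1}.$$
If $X_n\to0$, the second term is eventually nonnegative. The negative sequence $m_n$ is then eventually nonincreasing and cannot tend to zero.

Hence some $X_n$ lies between two negative constants. All later waveforms lie between the static orbits of these constants, and (S3) applies.

(b) Compare $X_n$ with constants and use (S1).

(c) Multiply (1) by $\dot X_n$, average, and use Wirtinger's inequality:
$$d\langle\dot X_n^2\rangle\le\epsilon\langle(X_{n-1}-m_{n-1})\dot X_n\rangle\le\frac\epsilon\omega\langle\dot X_{n-1}^2\rangle^{1/2}\langle\dot X_n^2\rangle^{1/2}.$$
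Thus $\langle\dot X_n^2\rangle\to0$.

(d) Suppose that $0<\alpha<\alpha'$ both transmit, with waveforms $V_n$ and $U_n$ respectively. By (b), both are in case (S2). By (5), Lemma 2 applies with $\Theta=\Phi_\alpha$. Alternative (ii) excludes transmission, so $\max U_n<\min V_n$ for some $n$.

If $\min V_n>x_+(\alpha)$, then $V_n\to0$. Otherwise $\max U_n<x_+(\alpha)<x_+(\alpha')$, since $x_+$ increases with $\alpha$ in this range. Then $U_n\to x_-(\alpha')$. Both cases contradict the assumption. ∎

For $\omega_0=\alpha=\beta=1$, $d\ge8/3$ and $\omega\ge3/8$, this proves the absence of transmission observed in Ref. [4], for every coupling and amplitude. In case (a) the displacement does not decay. The oscillation is replaced by a static offset that does not depend on $f$ or $\omega$.

### B. Symmetric potential

For $\alpha=0$ every $X_n$ is antiperiodic, so only odd harmonics occur. Let $A_n(f)=2|\langle X_ne^{-i\omega t}\rangle|$. The response amplitude used in Ref. [4] is $Q_n=A_n/f$.

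**Theorem 2.** *Assume (3) and $\alpha=0$.*

*(a) If $\epsilon\le|D(\omega)|$, then $X_n\to0$ for every $f$.*

*(b) If $\epsilon>|D(\omega)|$, then $\inf_nA_n(f)>0$ for every $f>0$, and each $A_n$ is strictly increasing in $f$. For small $f$, $A_n$ increases strictly with $n$ to a finite limit. Every limit point $W$ of $(X_n)$ is then a travelling wave: $\Phi_0W=W(\cdot+\theta)$ for some $\theta$.*

The threshold $|D(\omega)|$ was obtained in Ref. [3] for the Duffing chain within a single-harmonic approximation. Here it is exact at all amplitudes.

*Proof of (a).* By (3), the polynomial $k^2-dk+\omega_0^2$ has roots $0<k_-\le k_+$, and $\kappa\le k_+$. Thus $D(\nu)=(k_++i\nu)(k_-+i\nu)$, whose modulus increases with $|\nu|$.

Put $J=(\partial+k_+)^{-1}$, $x=X_n$ and $w=(\partial+k_-)x$. The nonlinear terms of (1) equal $\frac d3(\partial+\kappa)x^3$, so
$$\epsilon JX_{n-1}=w+\tfrac d3Zx^3,\qquad Z=1-(k_+-\kappa)J. \tag{6}$$
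The adjoint $J^\dagger=(k_+-\partial)^{-1}$ satisfies $J^\dagger w=dJ^\dagger x-x$. Also $|\langle x\,Jx^3\rangle|\le\langle x^4\rangle/k_+$, by the inequalities of Young and Hölder. Therefore
$$\langle w\,Zx^3\rangle=(d-\kappa)\langle x^4\rangle-(k_+-\kappa)d\,\langle x\,Jx^3\rangle\ge\kappa\frac{k_-}{k_+}\langle x^4\rangle .$$
Since $x$ has zero mean, Parseval's identity gives $\langle w^2\rangle\ge|D(\omega)|^2\langle(Jx)^2\rangle$. Squaring and averaging (6) yields
$$\epsilon^2\langle(JX_{n-1})^2\rangle\ge|D(\omega)|^2\langle(JX_n)^2\rangle+2\beta\frac{k_-}{k_+}\langle X_n^4\rangle .$$
For $\epsilon\le|D(\omega)|$, summation gives $\sum_n\langle X_n^4\rangle<\infty$. By compactness, $X_n\to0$ uniformly.

*Proof of (b).* Let $\mathcal K$ be the closed set of antiperiodic functions that are nonnegative on some interval $[t_0,t_0+T/2]$, and let $\mathcal K'=\mathcal K\setminus\{0\}$. Every $q\in\mathcal K'$ has a nonzero first Fourier coefficient, because $q\sin\omega(t-t_0)\ge0$. We first show that, for antiperiodic $u$ and $v$,
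$$v-u\in\mathcal K'\ \Longrightarrow\ \Phi_0v-\Phi_0u\in\mathcal K'. \tag{7}$$

By (4), the difference $\xi=\Phi_0v-\Phi_0u$ satisfies $(\partial+k)(\partial+a)\xi-b\xi=\epsilon(v-u)$. The coefficients $a,b$ have period $T/2$. The equation $\dot\mu=b-\mu(\mu+k-a)$ leaves a large interval $[0,M]$ forward invariant, so it has a solution of period $T/2$. With this solution,
$$(\partial+k)(\partial+a)-b=(\partial+k+\mu)(\partial+a-\mu).$$
It therefore suffices to treat one factor.

Suppose $\dot\zeta+r\zeta=q\in\mathcal K'$, with $\zeta$ antiperiodic and $r$ of period $T/2$. On $[t_0,t_0+T/2]$ the function $\zeta\exp\int r$ is nondecreasing and nonconstant, and $\zeta$ has opposite values at the endpoints. So $\zeta$ passes once from negative to positive values there, and $\zeta\in\mathcal K'$. This proves (7).

For $f>f'\ge0$ and every $\theta$, the difference $X_0^f-X_0^{f'}(\cdot+\theta)$ is a nonzero sinusoid. By (7), $X_n^f-X_n^{f'}(\cdot+\theta)$ has a nonzero first coefficient for every $\theta$. Hence $A_n(f)\ne A_n(f')$. Since $A_n$ is continuous and $A_n(0)=0$, it is strictly increasing.

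Next, $X_1=f\,\mathrm{Re}[e^{i\omega t}/D(\omega)]+o(f)$ in $C^1$, while $X_0$ has the smaller amplitude $f/\epsilon$. So there is $f_0>0$ such that, for $0<f<f_0$ and all $\theta$, the function $X_1-X_0(\cdot+\theta)$ has exactly two zeros per period, both simple. By (7),
$$X_{n+1}-X_n(\cdot+\theta)\in\mathcal K'\qquad\text{for all }n\text{ and }\theta. \tag{8}$$
Thus $A_{n+1}\ne A_n$ on $(0,f_0)$. Their ratio tends to $\epsilon/|D(\omega)|>1$ as $f\to0$, so $A_{n+1}>A_n$ throughout this interval. Monotonicity in $f$ now gives $\inf_nA_n(f)>0$ for all $f>0$.

Finally, let $f<f_0$ and let $W$ be a limit point. The first coefficients of $W$ and $\Phi_0W$ have equal modulus. Choose $\theta$ so that the first coefficient of $\Phi_0W-W(\cdot+\theta)$ vanishes. By (8) this function lies in $\mathcal K$, so it is zero. ∎

## V. Signal transmission under strong coupling

We now drop condition (3), so $d>0$ is arbitrary. At large amplitude the dominant terms of (1) are $\frac d3(\partial+\kappa)x^3$. This suggests the limiting map
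$$\Psi u=\Big(\frac3d\,Ku\Big)^{1/3},\qquad K=(\partial+\kappa)^{-1},$$
with the real cube root.

The map $\Psi$ is continuous, odd and strongly increasing, and it commutes with time shifts. Its orbits are bounded by orbits of constants, and hence are relatively compact. Since $\beta\langle(\Psi u)^3\rangle=\langle u\rangle$, remark (R2) applies to it.

Call $u\in\mathcal C$ *collapsing* if some iterate $\Psi^ju$ has no zero.

### A. General input waveforms

**Theorem 3.** *Suppose that $x_1(t)-u(t)\to0$ with $u$ collapsing. There is $\epsilon_0$ such that, for all $\epsilon\ge\epsilon_0$ and all initial conditions of the other oscillators,*
$$\limsup_{t\to\infty}|x_n(t)-x_\infty|\longrightarrow0\qquad(n\to\infty)$$
*geometrically fast, where $x_\infty$ is $x_-$ or $x_+$. The collapsing waveforms form an open dense subset of $\mathcal C$. More precisely, for each $u$ there is at most one constant $b$ for which $u+b$ is not collapsing.*

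We need an estimate that does not assume a periodic response. For bounded continuous $q$ on $[0,\infty)$, define $\Psi q$ using $Kq(t)=\int_0^te^{-\kappa(t-s)}q(s)\,ds$. We use the fluctuation lemma [14]: a bounded $C^1$ function approaches its upper limit along a sequence of times on which its derivative tends to zero. The same holds for its lower limit.

**Lemma 3.** *Given $M,\tau>0$, there is $P_0$ with the following property. If $P\ge P_0$ and $\limsup|q|\le M$, then every solution of (1) with forcing $Pq$ is bounded, and*
$$\limsup_{t\to\infty}|P^{-1/3}x-\Psi q|\le\tau .$$

*Proof.* In (2) take $k=\kappa$, $\delta=P^{-1/3}\le1$, $z=\delta x$ and $w=\delta^3y$. The cubic term of $h_\kappa$ vanishes. With $c_0=\kappa^2-d\kappa+\omega_0^2$ we get
$$\delta^2\dot z=w-\tfrac d3z^3-(d-\kappa)\delta^2z,\qquad \dot w=-\kappa w+q-\alpha\delta z^2-c_0\delta^2z .$$
Let $\hat z,\hat w$ be the maxima of $|z|,|w|$ on $[0,t]$. Unless $\hat z=|z(0)|$, the first equation gives
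$$\tfrac d3\hat z^3\le\hat w+|d-\kappa|\hat z .$$
The second gives
$$\hat w\le|w(0)|+\kappa^{-1}\big(\sup|q|+|\alpha|\hat z^2+|c_0|\hat z\big).$$
Hence the solution is bounded.

The upper limits of $|z|$ and $|w|$ satisfy the same inequalities, with $M$ in place of $\sup|q|$ and no initial data. So $z$, $w$ and $\dot w$ are eventually bounded independently of $\delta$ and of the solution, and eventually $w=Kq+O(\delta)$.

Fix a large $t$ and put $\zeta=(3w(t)/d)^{1/3}$. On $[t-\delta,t]$,
$$\delta^2\dot z=-\tfrac d3(z^3-\zeta^3)+O(\delta).$$
We have $|z^3-\zeta^3|\ge|z-\zeta|^3/4$. For small $\delta$, the quantity $|z-\zeta|$ therefore decreases at a rate at least $d\tau^3/(200\,\delta^2)$ whenever it is at least $\tau/2$. It is bounded at time $t-\delta$, so $|z(t)-\zeta|\le\tau/2$ when $\delta$ is small. Finally, $\zeta-\Psi q(t)=O(\delta^{1/3})$. ∎

*Proof of Theorem 3.* Put $P_2=\epsilon\ge1$ and $P_{n+1}=\epsilon P_n^{1/3}$, so that $P_n\ge\epsilon$. Repeated use of Lemma 3 gives, for each fixed $n\ge2$,
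$$\limsup_{t\to\infty}|P_n^{-1/3}x_n-\Psi^{n-1}u|\longrightarrow0\qquad(\epsilon\to\infty), \tag{9}$$
uniformly in the initial conditions.

Suppose $\Psi^{N-1}u<0$ with $N\ge2$; the positive case is treated in the same way. By (9), there is a fixed $\rho\in(0,1)$ such that, for large $\epsilon$, all limit values of the forcing $\epsilon x_N$ lie in an interval $[-P,-\rho P]$. Here $P\to\infty$ as $\epsilon\to\infty$. We show that this property passes to every later oscillator.

Take $k=2\kappa$. Then $h_k'$ has leading coefficient $3\beta>0$, so $h_k$ is increasing on a half-line $x\le-L$. By Lemma 3 there is $P_*$ such that, if $P\ge P_*$, the response to any such forcing $p$ eventually stays in this half-line.

Denote upper limits by bars. The fluctuation lemma applied to (2) gives
$$G_k(\bar x)\le\bar y,\qquad k\bar y\le h_k(\bar x)+\bar p .$$
Hence $g(\bar x)\le\bar p$. The reverse inequality holds for lower limits. So all limit values of $x$ lie in
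$$[\,g^{-1}(-P),\ g^{-1}(-\rho P)\,]. \tag{10}$$

As $P\to\infty$, the ratio $g^{-1}(-\rho P)/g^{-1}(-P)$ tends to $\rho^{1/3}>\rho$. Enlarge $P_*$ so that, for $P\ge P_*$, this ratio is at least $\rho$ and $|g^{-1}(-P)|\ge1$. If $\epsilon\ge P_*$, the next forcing $\epsilon x$ then has its limit values in $[-P',-\rho P']$, where $P'=\epsilon|g^{-1}(-P)|\ge P_*$.

The argument can thus be repeated indefinitely. By (10), the limit values of $x_n$ lie between two negative orbits of the static map. For $\epsilon>\omega_0^2$, (S3) gives the convergence.

Openness of the collapsing set follows from continuity of $\Psi$. For $b<b'$, apply Lemma 2 to the orbits of $u+b$ and $u+b'$. In case (i), one of the two iterates has no zero. In case (ii), remark (R2) shows that some limit constant is nonzero, so both waveforms are collapsing. ∎

### B. Weak sinusoidal drive

It remains to decide whether the actual output of the first oscillator is collapsing.

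**Theorem 4.** *Let $\alpha\ne0$, and let the first oscillator start at rest. If*
$$|\kappa+2i\omega|\,|D(2\omega)|>\kappa\omega_0^2, \tag{11}$$
*then Theorem 3 applies for all sufficiently small $f>0$. Without (11), the same is true for given $d,\beta,\omega$ except for at most two values of $\omega_0$.*

For $\omega_0=\alpha=\beta=1$ and $d=1/2$, we have $\kappa=6$. With $s=4\omega^2$, condition (11) becomes $s^2+\frac{137}4s-62>0$. This holds for all $\omega\ge2/3$, including the resonance frequency $0.94$ reported in Ref. [4].

*Proof.* We use the following criterion:
$$u\text{ is collapsing if }K\big(\Psi^ju-(\Psi^ju)^*\big)\text{ has no zero for some }j\ge0. \tag{12}$$
Indeed, $\Psi^{j+1}u$ and its reflection are then strictly ordered, and (R1) and (R2) apply.

The rest state of the unforced oscillator is hyperbolic and stable. For small $f$, the first oscillator therefore tends to a small periodic solution $u$ that depends smoothly on $f$. Put $A=f/|D(\omega)|$, and shift time so that $u=A\cos\omega t+O(A^2)$. The second-order term is driven by $-\alpha A^2\cos^2\omega t$, which gives
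$$\frac{u-u^*}{A^2}\longrightarrow-\frac{\alpha}{\omega_0^2}\,v,\qquad v=1+\omega_0^2\,\mathrm{Re}\frac{e^{2i\omega t}}{D(2\omega)} .$$
Condition (11) says exactly that $Kv>0$. In that case (12) holds with $j=0$.

For the general case, $\Psi$ is homogeneous, so we may replace $u$ by $u/A$. Set
$$U_n=\Psi^n(u/A),\qquad Y_n=\Psi^n(\cos\omega t),\qquad E_n=(U_n-U_n^*)/A .$$
Factoring a difference of cubes gives, almost everywhere,
$$E_{n+1}=a_n^A\,KE_n,\qquad a_n^A=\frac{3/d}{U_{n+1}^2+U_{n+1}U_{n+1}^*+(U_{n+1}^*)^2}.$$

Each $Y_n$ is antiperiodic with exactly two zeros per period, and $KY_n$ has exactly two zeros, both simple. This follows by induction, since $e^{\kappa t}KY_n$ has positive derivative on the half-period where $Y_n>0$.

For fixed $n$, $KU_n\to KY_n$ in $C^1$ as $A\to0$. The bound $a_n^A\le C|KU_n|^{-2/3}$ therefore makes $a_n^A$ uniformly integrable. Hence $a_n^A\to a_n:=1/(dY_{n+1}^2)$ in $L^1$. Since $K$ maps $L^1$ continuously into $\mathcal C$, induction gives
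$$KE_n\to-\frac\alpha{\omega_0^2}Kv_n\ \text{ uniformly},\qquad\text{where } v_0=v,\quad v_{n+1}=a_nKv_n .$$

We now use Doeblin's contraction argument. Let $\psi_n$ solve the same linear recursion with $\psi_0=1$, and put $r_n=Kv_n/K\psi_n$. Then $r_{n+1}(t)$ is the average of $r_n(s)$ with weight proportional to
$$\mathsf k(t-s)\,a_n(s)\,K\psi_n(s),$$
where $\mathsf k$ is the periodic kernel of $K$. Because $\min\mathsf k/\max\mathsf k\ge e^{-\kappa T}$, these probability weights have a common part of mass $e^{-\kappa T}$. The ranges of the $r_n$ are thus nested, and their lengths shrink by at least the factor $1-e^{-\kappa T}$ at each step.

So $r_n$ converges uniformly to a constant $\ell(v)$. The functional $\ell$ is linear, satisfies $\ell(1)=1$, and depends only on $d,\beta,\omega$. If $\ell(v)\ne0$, some $Kv_n$ has no zero, and (12) holds for small $f$. Finally,
$$|D(2\omega)|^2\,\ell(v)=|D(2\omega)|^2+\omega_0^2\,\mathrm{Re}\big[\ell(e^{2i\omega t})\,\overline{D(2\omega)}\big]$$
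is a polynomial in $\omega_0^2$ of degree at most two. Its constant term is $16\omega^4+4d^2\omega^2>0$, so it has at most two roots. ∎

## VI. Role of the asymmetry in signal propagation

By Theorems 1 and 2, a strongly damped network with $\epsilon>|D(\omega)|$ transmits only when $\alpha=0$. A short network with small asymmetry may nevertheless appear to transmit. Let $n(\alpha)$ be the first index $n\ge1$ at which $X_n$ has no zero. From that oscillator onward, the signal approaches its static limit geometrically.

**Theorem 5.** *Assume that (3) holds for some $\alpha_0>0$, and fix $f>0$ and $\epsilon>|D(\omega)|$. There are constants $C_1,C_2>0$ such that, for all small $\alpha\ne0$,*
$$C_1\log(1/|\alpha|)\le n(\alpha)\le C_2\log(1/|\alpha|).$$

*Proof.* Take $\alpha>0$, and let $W_n$ be the waveforms for $\alpha=0$. By Theorem 2, $\max W_n=-\min W_n$ is bounded away from zero. By the estimate in Lemma 1, $\|X_n-W_n\|\le\alpha\Lambda^n$ for some constant $\Lambda>1$. This gives the lower bound.

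For the upper bound, let $\mathcal W$ be the compact closure of $\{W_n:n\ge1\}$ in $C^1$. Its elements are antiperiodic and nonconstant. Write $B_W$ for the derivative of $\Phi_0$ at $W$. Time-shift invariance gives $\partial(\Phi_0W)=B_W\dot W$. The positive and negative parts $\dot W_\pm$ of $\dot W$ are both nonzero, so Lemma 1 and compactness give
$$B_W|\dot W|-|\partial(\Phi_0W)|=2\min\big(B_W\dot W_+,\,B_W\dot W_-\big)\ge2c>0$$
uniformly on $\mathcal W$.

The functions $\chi_n=|\dot W_n|+c$ are uniformly bounded and satisfy $B_{W_n}\chi_n\ge\chi_{n+1}+c$. By Taylor's formula there are $\gamma,s_0>0$, independent of $n$, such that
$$\Phi_0(W_n-s\chi_n)\le W_{n+1}-(1+\gamma)s\chi_{n+1}\qquad(0\le s\le s_0).$$

At $\alpha=0$, the derivative $\partial X_1/\partial\alpha$ is the linearized response to $-W_1^2$, which is strictly negative. So $X_1\le W_1-c'\alpha\chi_1$ for some $c'>0$ and all small $\alpha$. Since $X_{n+1}\le\Phi_0X_n$, we reach
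$$X_n\le W_n-s_0c$$
after $O(\log(1/\alpha))$ oscillators.

For $W\in\mathcal W$, the function $W-s_0c$ lies strictly below its reflection. Also $\epsilon>|D(\omega)|>\omega_0^2$. By (R1) and (R2), $\Phi_0^j(W-s_0c)<0$ for some $j$. This inequality is open in $W$ and persists as $j$ increases. By compactness a single $j$, independent of $\alpha$, works for all $W\in\mathcal W$. Hence $X_{n+j}<0$. ∎

## VII. Conclusion

Increasing the coupling does not secure transmission in the plasma oscillator network. For every damping and a generic input, strong coupling rectifies the signal, so undamped transmission is confined to a bounded range of $\epsilon$. This adds a regime beyond the five reported in Ref. [4].

Under strong damping the asymmetry decides the outcome. The symmetric network transmits exactly for $\epsilon>|D(\omega)|$. Above that threshold, any asymmetry limits the signal to a finite range, which is logarithmic in $1/|\alpha|$ when $\alpha$ is small. Harmonic balance without the mean displacement cannot detect either form of rectification.

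Some questions remain open. The coupling $\epsilon_0$ in Theorem 3 and the admissible driving amplitude in Theorem 4 are not explicit. We have not derived the intermediate patterns observed at $d=0.5$. Nor have we decided whether the single exceptional asymmetry allowed by Theorem 1(d) actually transmits.
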